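\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\ol}{\overline}
\newcommand{\lb}{{\overline\lambda}}
\newcommand{\dU}{\mathsf d_U}
\newcommand{\Vin}{V^{\mathrm{in}}}

\begin{document}

\title[Concentration at a random point]{Concentration at a random point for neutronic multigroup diffusion in media with impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential profile of the principal eigenfunction of the multigroup diffusion system in a stationary ergodic medium containing independent impurities, which may be arbitrarily weak and dilute. Armstrong and Souganidis found the profile when the effective Hamiltonian has a unique minimizer. We show that, in the presence of impurities, the set of minimizers has nonempty interior, and that the logarithm of the eigenfunction is asymptotically given by the Finsler distance which this set defines, measured from a single random point. Under a finite range of dependence, this point is asymptotically uniform in the domain. An example shows that the description can fail in ergodic media without impurities.
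\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape, for small $\ep>0$, of the solution of the principal eigenvalue problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\ep^2\tr\big(A_\alpha(\tfrac x\ep,\omega)D^2\varphi^\ep_\alpha\big)+\ep\, b_\alpha(\tfrac x\ep,\omega)\cdot D\varphi^\ep_\alpha+\sum_{\beta=1}^m(c_{\alpha\beta}-\lambda_\ep\sigma_{\alpha\beta})(\tfrac x\ep,\omega)\,\varphi^\ep_\beta=0\quad\text{in }U,\\
&\varphi^\ep_\alpha>0\ \text{ in }U,\qquad \varphi^\ep_\alpha=0\ \text{ on }\partial U\qquad(\alpha=1,\dots,m).
\end{aligned}\right.
\end{equation}
The domain $U\subseteq\R^d$ is bounded, connected and smooth, $d,m\ge1$, and the coefficients are stationary and ergodic. We fix $x_0\in U$, normalize by $\varphi^\ep_1(x_0)=1$, and set
\[
\psi^\ep_\alpha:=-\ep\log\varphi^\ep_\alpha .
\]
In reactor physics, $\varphi^\ep_\alpha$ is the flux of neutrons in the $\alpha$th energy group. The eigenvalue decides whether the core is critical, while the limit of $\psi^\ep_\alpha$ tells us where in the core the neutrons are.

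\medskip

For periodic coefficients, Capdeboscq \cite{C} obtained a factorization of the eigenfunction which shows that $\psi^\ep_\alpha$ has an affine limit. Random coefficients were treated by Armstrong and Souganidis \cite{AS}. They proved that $\lambda_\ep$ converges to a constant $\lb$, and that every limit of $\psi^\ep_\alpha$ solves an effective equation $\ol H(D\psi)=0$, where $\ol H$ is convex and has minimum zero. If the set $\Theta:=\{\ol H=0\}$ is a single point $\ol\theta$, this forces
\begin{equation}\label{affine}
\psi^\ep_\alpha(x)\to\ol\theta\cdot(x-x_0).
\end{equation}
Otherwise the effective equation does not determine the limit, since it is solved by every Lipschitz function with gradient in $\Theta$. The homogenization theory has since been extended, to more general systems by Fehrman \cite{F} and to more general scalar equations by Armstrong and Tran \cite{AT}. As far as we know, the limit of $\psi^\ep_\alpha$ has not been identified when $\Theta$ is a flat spot.

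\medskip

We identify it for media with \emph{impurities}: an arbitrary background, with no mixing assumption, whose absorption or fission cross sections are perturbed by independent random amounts, Bernoulli ones included. We show that $\Theta$ then always has nonempty interior, so that the hypothesis behind \eqref{affine} is never satisfied. What holds instead, in a convex domain, is
\begin{equation}\label{cone}
\psi^\ep_\alpha(x)=h(x-X_\ep)-h(x_0-X_\ep)+o(1),\qquad h(x):=\max_{p\in\Theta}p\cdot x,
\end{equation}
for a random point $X_\ep$. If the medium has a finite range of dependence, then $X_\ep$ is asymptotically uniform in $U$. Formula \eqref{cone} reduces to \eqref{affine} when $\Theta=\{\ol\theta\}$, so it is natural to ask whether it holds in every stationary ergodic medium. We show that it does not.

\medskip

The closest earlier results concern scalar self-adjoint operators. For the Laplacian among Poissonian obstacles, Sznitman \cite{S1} showed that low eigenvalues are produced by rare clearings, and he introduced the Lyapunov norms, of which $h$ is the analogue. For hard obstacles he later proved a lower bound on the spectral gap \cite{S2}; see also Ding and Xu \cite{DX}. Uniformly distributed localization centers at the spectral edge are known for lattice models with regular single-site laws \cite{BK,GK}. For Bernoulli potentials in $\R^d$, exponential localization near the edge, without the exact rate, is due to Bourgain and Kenig \cite{BoK}; see also \cite{AGKW}. In a deterministic small-diffusion problem for cooperative systems, a distance function is selected in the recent work of Liu \cite{L}.

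Our proof is a multiscale analysis in the manner of Fr\"ohlich and Spencer \cite{FS} and von Dreifus and Klein \cite{DK}, with the maximum principle in place of spectral theory. The required Wegner estimate combines a lower bound on the movement of an eigenvalue, as in \cite{BoK}, with a coupling in total variation of the kind used by Chatterjee \cite{Ch}. A multiscale analysis ordinarily loses part of the decay rate at each scale. We avoid this loss by measuring the eigenfunction against a whole class of supersolutions, built from the approximate correctors of \cite{AS}. These carry the exact rate, and the induction only has to exclude local maxima of the quotient.

\medskip

Section~\ref{prelim} contains the assumptions and the results we quote, and Section~\ref{MR} the statements of the theorems. Estimates for positive solutions are collected in Section~\ref{pos}. The Wegner estimate and the multiscale analysis occupy Sections~\ref{weg} and~\ref{msa}. We identify the limit in Section~\ref{limit} and give the counterexample in Section~\ref{example}.

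\section{Preliminaries}\label{prelim}

\subsection{Notation}
Positive constants $C,c$ depend only on $d$, $m$, $U$ and the data in the assumptions, unless we say otherwise. We write $B_R=B(0,R)$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $U_\ep=\ep^{-1}U$. Inequalities between $\R^m$-valued functions are componentwise, and a scalar is identified with the vector having that scalar in each component. Differential inequalities for continuous functions are meant in the viscosity sense.

\subsection{Assumptions}
We keep the hypotheses of \cite{AS}. The coefficients are stationary with respect to an ergodic, measure-preserving action of $\R^d$ on $(\Omega,\mathcal F,\Prob)$. There is $\kappa>0$ such that, for every $\omega$,
\begin{gather}
\|(A_\alpha,b_\alpha,c_{\alpha\beta},\sigma_{\alpha\beta})\|_{C^{0,1}(\R^d)}\le C,\qquad A_\alpha=A_\alpha^t\in C^{1,1}_{\rm loc},\qquad A_\alpha\ge\kappa I,\label{A1}\\
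c_{\alpha\beta}\le0\ \ (\alpha\ne\beta),\qquad \textstyle\sum_\beta c_{\alpha\beta}\ge0,\qquad\sigma_{\alpha\beta}\ge0,\qquad\sum_\beta\sigma_{\alpha\beta}\ge\kappa,\label{A2}
\end{gather}
and, for each $y\in\R^d$ and each nonempty proper subset $J$ of $\{1,\dots,m\}$,
\begin{equation}\label{A3}
c_{\alpha\beta}(y)\le-\kappa\quad\text{for some }\alpha\notin J\text{ and }\beta\in J.
\end{equation}

\subsection{Principal eigenvalues}
Let $Q=(c_{\alpha\beta})$, $\Sigma=(\sigma_{\alpha\beta})$ and $\mathcal L_\alpha=-\tr(A_\alpha D^2)+b_\alpha\cdot D$. For $\mu\ge0$ define
\[
(\M_\mu u)_\alpha:=\mathcal L_\alpha u_\alpha+\big((Q-\mu\Sigma)u\big)_\alpha .
\]
We use the following standard facts (see \cite{BMS,BS} and \cite[Section 2]{AS}). In a bounded Lipschitz domain $V$, the operator $\M_\mu$ has a principal Dirichlet eigenvalue $\Lambda(V,\mu)$, with a positive eigenfunction in $C^2(V)\cap C(\ol V)$, and
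\begin{equation}\label{sup}
\Lambda(V,\mu)=\sup\{a\in\R:\ \M_\mu u\ge au\text{ in }V\text{ for some positive }u\in C^2(V)\}.
\end{equation}
It is nonincreasing in $V$, and continuous and nonincreasing in $\mu$. It vanishes at exactly one value $\mu=\lambda(V)$, which is nonincreasing in $V$. By scaling, $\lambda_\ep=\lambda(U_\ep)$.

\subsection{Homogenization}
The next statement collects what we need from \cite{AS}. Here $\ol H$ denotes the effective Hamiltonian of that paper at the level $\mu=\lb$.

\begin{prop}\label{hom}
There are a constant $\lb\ge0$ and a convex, coercive function $\ol H:\R^d\to\R$ with minimum zero such that, almost surely, the following hold.
\begin{enumerate}
\item[(i)] $\lambda(B_R)\downarrow\lb$ as $R\to\infty$, and $\lambda_\ep\to\lb$ as $\ep\to0$.
\item[(ii)] For each $p\in\R^d$ there are positive functions $w=w^{p,\ep}\in C^2(\R^d;\R^m)$ such that, locally uniformly in $x$,
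\[
-\ep\log w_\alpha(\tfrac x\ep)\to p\cdot x\qquad\text{and}\qquad\frac{(\M_\lb w)_\alpha}{w_\alpha}(\tfrac x\ep)\to-\ol H(p).
\]
Moreover $|Dw_\alpha|\le Cw_\alpha$ and $w_\alpha\le Cw_\beta$, with $C$ depending on a bound for $|p|$.
\item[(iii)] If $\Theta=\{\ol H=0\}$ is a single point $\ol\theta$, then \eqref{affine} holds locally uniformly in $U$.
\end{enumerate}
\end{prop}

Parts (i) and (iii) are \cite[Theorem 2 and Proposition 7.1]{AS}. (With the scaling \eqref{eq}, the factor $\ep^2$ printed there in front of $\lambda_\ep$ should be omitted.) For (ii), take $w_\alpha=\exp(-p\cdot y-v^\ep_\alpha-\ep^{-1}\ol H(p))$, where $v^\ep$ is the approximate corrector, and use \cite[Propositions 4.3 and 4.5 and (6.1)]{AS}.

\section{Main results}\label{MR}

We begin with the class of media to which the results apply.

\begin{definition}\label{imp}
The medium \emph{contains impurities} if
\[
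Q=Q^0+\sum_{z\in\Z^d}\xi_zP^z\qquad\text{and}\qquad\Sigma=\Sigma^0-\sum_{z\in\Z^d}\xi_zF^z,
\]
where the following conditions hold.
\begin{enumerate}
\item[(i)] The $\xi_z$ are i.i.d., take values in $[0,1]$, and are not a.s.\ constant. They are independent of the \emph{background} $(A_\alpha,b_\alpha,Q^0,\Sigma^0,(P^z,F^z)_z)$.
\item[(ii)] The matrices $P^z(y)$ and $F^z(y)$ have nonnegative entries, are uniformly Lipschitz, and are supported in $B(z,R_0)$. For each $z$, some entry of $P^z+\lb F^z$ is at least $\kappa$ at some point.
\item[(iii)] Conditions \eqref{A1}--\eqref{A3} hold for every $\xi\in[0,1]^{\Z^d}$.
\end{enumerate}
\end{definition}

For example, let $P\ge0$ be a nonzero bump function, let $\vartheta$ be uniform in the unit cube, and add $\sum_z\xi_zP(y-z-\vartheta)$ to the single coefficient $c_{11}$ of a given medium. The result is stationary and ergodic if the given medium is independent of $\vartheta$ and ergodic under integer translations, or if it is $\Z^d$-periodic and shifted by the same $\vartheta$. Both $P$ and $\Prob[\xi_0\neq0]$ may be as small as we like.

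The compact convex set $\Theta$ defines an intrinsic Finsler semidistance on $\ol U$:
\[
\dU(x',x):=\sup\{v(x)-v(x'):\ v\text{ is Lipschitz on }\ol U\text{ and }Dv\in\Theta\text{ a.e.}\}.
\]
It is Lipschitz and satisfies the triangle inequality. We have $\dU(x',x)\ge h(x-x')$, with equality if $U$ is convex.

\begin{thm}\label{T1}
Assume that the medium contains impurities. Then $\Theta$ has nonempty interior. Fix an interior point $p_0$, and let $X_\ep\in U$ be a (measurably chosen) maximum point of $e^{p_0\cdot x/\ep}\varphi^\ep_1(x)$. Then, for every $\alpha$ and every compact set $V\subseteq U$,
\begin{equation}\label{main}
\sup_{x\in V}\big|\psi^\ep_\alpha(x)-\dU(X_\ep,x)+\dU(X_\ep,x_0)\big|\to0
\end{equation}
in probability as $\ep\to0$. Moreover, almost surely there is a set $N(\omega)\subseteq(0,1)$ with $\int_Nd\ep/\ep<\infty$ such that \eqref{main} holds as $\ep\to0$ outside $N(\omega)$.
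\end{thm}

The next result identifies the law of the vertex. The conditioning in its statement allows for a random shift of the lattice. The hypothesis is satisfied by the example above when the given medium is periodic, or is made of independent random tiles.

\begin{thm}\label{T2}
Assume in addition that, conditionally on some $\sigma$-field, the coefficients are stationary under integer translations and have a finite, deterministic range of dependence. Then $X_\ep$ converges in law to a point $X$ which is uniformly distributed in $U$. Consequently,
\[
\psi^\ep_\alpha\to\dU(X,\cdot)-\dU(X,x_0)\quad\text{in law, for the locally uniform topology.}
\]
\end{thm}

In particular, the eigenfunctions have no deterministic exponential profile in such media. Together, Theorem~\ref{T1} and Proposition~\ref{hom}(iii) give \eqref{main} whenever the medium contains impurities or $\Theta$ is a point (in which case $X_\ep$ is immaterial). Some such hypothesis is necessary.

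\begin{thm}\label{T3}
For every $d\geq1$ and every $U$, there are a stationary ergodic operator $-\Delta+c(y,\omega)$, with $m=1$ and $\sigma=1$, and a sequence $\ep_j\to0$, such that $0$ is an interior point of $\Theta$ and $\psi^{\ep_j}\to0$ locally uniformly in probability. For this medium, \eqref{main} fails for every choice of $X_\ep$.
\end{thm}

We do not know whether \eqref{main} holds in all media with a finite range of dependence, for instance when only the drift is random. Our arguments use the sign of the impurities.

\medskip

From now until Section~\ref{example}, we assume that the medium contains impurities. Moving the essential infimum of $\xi_0$ into the background, we may suppose that $0$ is in the support of its law. Decreasing $\kappa$, we may also suppose that $\Prob[\xi_0-\xi_z\ge\kappa]\ge\kappa$ for $z\ne0$, and hence that $\Prob[\xi_0\ge\kappa]\ge\kappa$.

\section{Estimates for positive solutions}\label{pos}

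We have $|\Lambda(V,\mu)|\le C_0$ whenever $\mu\in[\lb,\lb+1]$ and $V$ contains a unit ball. In this section $\M$ denotes any operator $\M_\mu+a$ with $\mu\in[\lb,\lb+1]$ and $|a|\le C_0+2$, for any value of $\xi$. All constants are uniform over this class.

\subsection{Consequences of cooperativity}
Suppose that $\Phi>0$ is $C^2$, that $\M u\le f$, and that $\max_\alpha u_\alpha/\Phi_\alpha$ has a local maximum $t$ at $y$. Since the off-diagonal entries of $Q-\mu\Sigma$ are nonpositive,
\begin{equation}\label{touch}
t\,(\M\Phi)_\alpha(y)\le f_\alpha(y)\quad\text{for some }\alpha.
\end{equation}
For the same reason, the componentwise positive part of a subsolution is a subsolution. So is the extension by zero of a nonnegative subsolution which vanishes on the boundary. Next, $(\M u)_\alpha/u_\alpha$ is a concave function of $\log u$. Hence, if $u,v>0$ are $C^2$, $t\in[0,1]$ and $w_\alpha=u_\alpha^{1-t}v_\alpha^t$, then
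\begin{equation}\label{conc}
\frac{(\M w)_\alpha}{w_\alpha}\ge(1-t)\frac{(\M u)_\alpha}{u_\alpha}+t\frac{(\M v)_\alpha}{v_\alpha}.
\end{equation}
Finally, by the Harnack inequality of Busca and Sirakov \cite[Corollary 8.1]{BS}, a positive solution of $\M u=0$ in $B(y,2r)$, with $r\le1$, satisfies
\begin{equation}\label{harn}
\max_\alpha\sup_{B(y,r)}u_\alpha\le C_r\min_\alpha\inf_{B(y,r)}u_\alpha .
\end{equation}

The next two lemmas let us spread the effect of an impurity over a region around it.

\begin{lem}\label{prop}
Let $\delta>0$, and let a curve of length $T$ join $y'$ to $y$. Suppose that $v\ge0$ and $\M v\ge0$ in the $\delta$-neighborhood of the curve, and that $(\M v)_\alpha\ge1$ in $B(y',\delta)$ for some $\alpha$. Then $v(y)\ge e^{-C_\delta(1+T)}$.
\end{lem}

\begin{proof}
Each component satisfies the scalar inequality
\[
\mathcal L_\beta v_\beta+Cv_\beta\ge(\M v)_\beta+\sum_{\beta'\ne\beta}|c_{\beta\beta'}|v_{\beta'}.
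\]
If the right side is bounded below on a small ball, comparison with a paraboloid bounds $v_\beta$ below on the half ball. This gives $v_\alpha\ge c_\delta$ near $y'$. By \eqref{A3} and \eqref{A1}, the same argument then applies to one further component at a time, on successively smaller balls. Hopf's barrier carries each lower bound along the curve, with the loss of a fixed factor per unit length.
\end{proof}

\begin{lem}\label{spread}
Let $u\in C^2(V)$ be positive, and let $\M u\ge f\ge0$ in $V$ with $f$ locally Lipschitz. Then there is $v\in C^2(V)$ with $0\le v\le u$ and $(\M+1)v=f$. The function $\widetilde u:=u-v/2$ satisfies $u/2\le\widetilde u\le u$ and $\M\widetilde u\ge(f+v)/2$.
\end{lem}

\begin{proof}
In a smooth subdomain $V'\subset\subset V$, the operator $\M+1$ has the positive strict supersolution $u$. Hence its Dirichlet problem with right side $f$ and zero boundary data has a solution, which lies between $0$ and $u$. These solutions increase with $V'$, and we let $v$ be their limit. Then $\M\widetilde u\ge f-(f-v)/2$.
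\end{proof}

\subsection{Estimates up to the boundary}
A \emph{cell} of radius $\ell$ is a set $V=U_\ep\cap B(y,\ell)$ with $y\in U_\ep$ and $C\le\ell\le r_U/\ep$. We take $r_U$ so small that every cell is star-shaped with respect to a ball of radius $\ell/8$. Write $\varrho=\dist(\cdot,\partial V)$. Cells then have the following two properties with uniform constants, and so does $V=U_\ep$, with $\ell=1/\ep$.
\begin{enumerate}
\item[(G1)] If $y'\in V$ and $r\le\ell$, then $V\cap B(y',r)$ contains a ball of radius $cr$.
\item[(G2)] Any $y',y''\in V$ are joined by a curve of length at most $C|y'-y''|$ along which $\varrho\ge c\min\{\varrho(y')+t',\varrho(y'')+t''\}$, where $t',t''$ are the arclengths to the endpoints.
\end{enumerate}
Apply \eqref{harn} along these curves, on which $\varrho\ge2$ except on two end pieces of bounded length. We find that a positive solution of $\M\phi=0$ in $V$ satisfies
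\begin{equation}\label{chain}
\phi_\alpha(y')\le C_\delta e^{K|y'-y''|}\phi_\beta(y'')\qquad\text{if }\varrho(y'),\varrho(y'')\ge\delta,
\end{equation}
where $K$ does not depend on $\delta$.

Near $\partial V$ we use a barrier. Let $\varrho_1$ and $\varrho_2$ be the distances to $\partial U_\ep$ and $\partial B(y,\ell)$. Let $\chi$ be smooth and nondecreasing on $(0,\infty)$, with $\chi(t)=\sqrt t$ for $t\le\frac12$ and $\chi(t)=1$ for $t\ge2$. Set $g:=1+\chi(\varrho_1)+\chi(\varrho_2)$, omitting the last term if $V=U_\ep$. Then $1\le g\le3$. If $E=1$ or $E=e^{\pm K\langle\cdot-y'\rangle}$, ellipticity gives $\M(gE)\ge(c\varrho^{-3/2}-C)E$. We may therefore fix $\delta_0>0$ such that, with $\Vin:=\{\varrho\ge\delta_0\}\cap V$,
\begin{equation}\label{bar}
\M(gE)\ge gE\ \text{ in }V\setminus\Vin\qquad\text{and}\qquad\M(gE)\ge-CE\ \text{ in }V.
\end{equation}

\begin{lem}\label{carl}
Let $V$ be a cell or $U_\ep$, and let $\phi$ be a principal eigenfunction of $\M_\mu$ in $V$. Then
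\[
\phi_\alpha(y'')\le Ce^{K|y''-y'|}\phi_\beta(y')\qquad\text{for all }y''\in V,\ y'\in\Vin\text{ and all }\alpha,\beta.
\]
\end{lem}

\begin{proof}
Apply \eqref{touch} and \eqref{bar} to $\M=\M_\mu-\Lambda(V,\mu)$. They show that $\max_\alpha\phi_\alpha/(ge^{K\langle\cdot-y'\rangle})$ attains its maximum in $\Vin$. There it is at most $C\phi_\beta(y')$, by \eqref{chain}.
\end{proof}

\subsection{Supersolutions at the critical level}
The following lemma is the perturbed test function argument of Evans \cite{E}, as used in \cite{AS}. It does not involve the impurities.

\begin{lem}\label{grad}
Fix $\omega$ as in Proposition~\ref{hom}. Let $u^\ep>0$ be $C^2$ with $\M_\lb u^\ep\ge0$ in $U_\ep$. Suppose that, along a sequence, $-\ep\log u^\ep_\alpha(\cdot/\ep)\to\psi$ locally uniformly in $U$ for every $\alpha$, with $\psi$ Lipschitz. Then $D\psi\in\Theta$ a.e.
\end{lem}

\begin{proof}
Suppose that $p=D\psi(\hat x)$ exists and $\ol H(p)>0$. Fix $\tau>0$ small. If $\rho$ is small, then $\psi(x)-p\cdot x-\tau|x-\hat x|^2/\rho$ is larger at $\hat x$ than on $\partial B(\hat x,\rho)$. Put $w(y):=w^{p,\ep}(y)\exp(-\tau|\ep y-\hat x|^2/(\ep\rho))$. For small $\ep$, the function $\max_\alpha w_\alpha/u^\ep_\alpha$ has a local maximum in $\ep^{-1}B(\hat x,\rho)$. In this ball $\M_\lb w\le(-\ol H(p)+C\tau+o(1))w<0$, which contradicts \eqref{touch}.
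\end{proof}

Since the impurities can be nearly absent from any given ball, the background is itself not supercritical at the level $\lb$.

\begin{lem}\label{u0}
Almost surely there is a positive $u^0\in C^2(\R^d;\R^m)$ with $u^0_1(0)=1$, $|Du^0_\alpha|\le Cu^0_\alpha$, $u^0_\alpha\le Cu^0_\beta$ and
\[
\M_\lb u^0\ge\sum_z\xi_z(P^z+\lb F^z)u^0\quad\text{in }\R^d.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{hom}(i), almost surely $\Lambda(B_n,\lb)\ge0$ for all $n$. By Fubini's theorem, for almost every background and every $n$, this inequality holds for some $\xi$ with $\xi_z\le1/n$ for $|z|\le n+R_0$. Normalize the corresponding principal eigenfunctions at the origin. By \eqref{harn} and the Schauder estimates, a subsequence converges to a positive solution of $\M^0_\lb u^0=au^0$ with $0\le a\le C_0$, where $\M^0_\lb$ is the operator with $\xi=0$. The bounds on $u^0$ follow from the same estimates.
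\end{proof}

\section{A Wegner estimate for the principal eigenvalue}\label{weg}

In this section and the next, the background is frozen and $\Prob_\xi$ denotes the law of $\xi$. We show that a cell is unlikely to be almost exactly critical. The reason is that a few extra impurities, too few to be detected statistically, already move its eigenvalue.

\begin{prop}\label{wegner}
For every cell $V$ of radius $\ell$ and every $\mu\in[\lb,\lb+1]$,
\[
\Prob_\xi\big[0\le\Lambda(V,\mu)\le\exp(-\ell^{5/6})\big]\le C\ell^{-d/4}.
\]
\end{prop}

\begin{proof}
We may assume that $\ell$ is large. Put $\rho=\ell^{-3d/4}$ and $r=\ell^{4/5}$, and let $\hat\xi$ be an independent copy of $\xi$. Independently at each site, set $\xi'_z=\max\{\xi_z,\hat\xi_z\}$ with probability $\rho$, and $\xi'_z=\xi_z$ otherwise. Let $\Lambda$ and $\Lambda'$ be the values of $\Lambda(V,\mu)$ for $\xi$ and $\xi'$.

With respect to the law of $\xi_z$, the law of $\xi'_z$ has a density which differs from $1$ by at most $\rho$. Only $n\le C\ell^d$ sites affect $V$, and the joint density for these sites has variance at most $(1+\rho^2)^n-1\le C\ell^{-d/2}$. Thus the laws of $\Lambda$ and $\Lambda'$ are within $C\ell^{-d/4}$ in total variation.

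Since $\rho r^d=\ell^{d/20}$, the following holds outside an event of probability $C\ell^d\exp(-c\ell^{d/20})$: every ball of radius $r$ in $V$ contains a site with $\xi'_z-\xi_z\ge\kappa$. We claim that then
\begin{equation}\label{move}
\Lambda'\ge\Lambda+e^{-Cr}.
\end{equation}
As $e^{-Cr}>\exp(-\ell^{5/6})$, the claim gives $\Prob_\xi[\Lambda\ge0]\le\Prob_\xi[\Lambda>\exp(-\ell^{5/6})]+C\ell^{-d/4}$, which is the proposition.

To prove \eqref{move}, let $\phi$ be the principal eigenfunction for $\xi$, and let $\M:=\M'_\mu-\Lambda$, where $\M'_\mu$ is the operator for $\xi'$. Then
\[
\M\phi=f:=\sum_z(\xi'_z-\xi_z)(P^z+\mu F^z)\phi\ge0.
\]
Let $v$ and $\widetilde\phi$ be given by Lemma~\ref{spread}, and fix $y'\in\Vin$. By (G1), there is a site $z$ with $\xi'_z-\xi_z\ge\kappa$, $|z-y'|\le Cr$ and $B(z,2r)\subseteq V$. By Definition~\ref{imp}(ii) and \eqref{chain}, some component of $f$ is at least $e^{-Cr}\max_\beta\phi_\beta(y')$ on a ball of fixed radius near $z$. Lemma~\ref{prop}, applied to $\M+1$ along a curve from (G2), yields $v(y')\ge e^{-Cr}\phi(y')$. Hence
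\[
\M\widetilde\phi\ge0\ \text{ in }V\qquad\text{and}\qquad\M\widetilde\phi\ge e^{-Cr}\widetilde\phi\ \text{ in }\Vin.
\]
Take $t=ce^{-Cr}$ with $c$ small, and $w_\alpha=\widetilde\phi_\alpha^{1-t}g^t$. By \eqref{conc} and \eqref{bar}, $\M w\ge tw$ both in $\Vin$ and in $V\setminus\Vin$. Now \eqref{sup} gives \eqref{move}.
\end{proof}

\section{The multiscale analysis}\label{msa}

We define bad regions in terms of the impurities and the local eigenvalues alone. We then show that they are rare, and that away from them a subsolution has no local maximum relative to any weight in a large class.

\subsection{Bad and singular points}
Let $\ell_0$ be large, to be fixed in Proposition~\ref{decay}, and set $\ell_{k+1}=\ell_k^{1.02}$. We consider only scales with $\ell_k\le r_U/\ep$. Put
\[
a_k=\lfloor\ell_k/(10d)\rfloor,\qquad\Gamma_k=a_k\Z^d\cap U_\ep,\qquad V_k(y)=U_\ep\cap B(y,\ell_k).
\]
Every point of $U_\ep$ is within $\ell_k/2$ of $\Gamma_k$. A \emph{child} of $y\in\Gamma_{k+1}$ is a point $y'\in\Gamma_k$ with $B(y',\ell_k)\subseteq B(y,\ell_{k+1})$. Points of different grids are regarded as distinct.

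Let $r_0=(\log\ell_0)^{2/3}$, $n_0=\lfloor\ell_0/(10r_0)\rfloor$ and $t_j=\ell_0/2+4jr_0$. Given $y\in\Gamma_0$, call an index $0\le j<n_0$ \emph{filled} if every ball of radius $r_0$ centered on $\partial B(y,t_j)$ contains a site with $\xi_z\ge\kappa$. For $\mu\in[\lb,\lb+1]$ we make the following definitions.
\begin{itemize}
\item A point $y\in\Gamma_0$ is \emph{$\mu$-bad} if fewer than $n_0/2$ indices are filled.
\item A point $y\in\Gamma_{k+1}$ is \emph{$\mu$-bad} if $\Lambda(V_{k+1}(y),\mu)\le\exp(-\ell_{k+1}^{5/6})$, or if it has two $\mu$-bad children at distance at least $3\ell_k$ from each other.
\item A point $y\in\Gamma_k$ is \emph{$\mu$-singular} if it is $\mu$-bad and $\Lambda(V_k(y),\mu)\ge0$.
\end{itemize}
Badness persists as $\mu$ increases. Hence the set $J(y)$ of those $\mu$ for which $y$ is $\mu$-singular is a closed interval, possibly empty. It depends only on the $\xi_z$ with $|z-y|\le\ell_k+R_0$.

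For small $\ep$, define $k=k(\ep)\ge1$ by $\ell_{k+1}\le\ep^{-1}<\ell_{k+2}$. Note that $\ep\ell_{k(\ep)}\to0$.

\begin{prop}\label{rare}
Let $\mathcal E(\ep)$ be the event that, for every $\mu\in[\lb,\lb+1]$, any two $\mu$-singular points of $\Gamma_{k(\ep)}$ are less than $3\ell_{k(\ep)}$ apart. If $\ell_0$ is large, then $\Prob_\xi[\mathcal E(\ep)]\ge1-C\ep^{d/10}$ for all small $\ep$.
\end{prop}

\begin{proof}
We first show that $q_k:=\sup_{y\in\Gamma_k}\sup_\mu\Prob_\xi[\mu\in J(y)]\le\ell_k^{-d/5}$ for every $k$. At the initial scale, the indices $j$ fail to be filled independently, each with probability at most $C\ell_0^{d-1}\exp(-cr_0^d)\le\frac1{16}$. Thus $q_0\le2^{n_0}16^{-n_0/2}\le\ell_0^{-d/5}$.

By the monotonicity of $\Lambda$ in the domain, a bad child of a singular point is singular. Proposition~\ref{wegner} and independence therefore give
\[
q_{k+1}\le C\ell_{k+1}^{-d/4}+C(\ell_{k+1}/\ell_k)^{2d}q_k^2\le C\ell_{k+1}^{-d/4}+C\ell_k^{-0.36d}\le\ell_{k+1}^{-d/5}.
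\]

Now let $k=k(\ep)$ and $|y-y'|\ge3\ell_k$. If the independent intervals $J(y)$ and $J(y')$ meet, then one contains the left endpoint of the other. This has probability at most $2q_k$. Since $\#\Gamma_k\le C(\ell_{k+2}/\ell_k)^d=C\ell_k^{0.0404d}$, a union bound shows that $\mathcal E(\ep)$ fails with probability at most $C\ell_k^{-0.119d}\le C\ep^{d/10}$.
\end{proof}

\subsection{Weighted decay}
Fix $R$ with $\ol U\subseteq B_{R-1}$. Fix $K_0$ so large that the bounds
\begin{equation}\label{W1}
|DW_\alpha|\le K_0W_\alpha\qquad\text{and}\qquad W_\alpha\le K_0W_\beta
\end{equation}
hold for $W=w^{p,\ep}$ with $p\in\Theta$, and for $W=u^0e^{-q\cdot y}$ with $|q|\le1$. These bounds are preserved by sums and geometric means. Set
\[
\pi_\alpha:=K_0^{-1}\sum_\beta\sum_z\xi_z(P^z+\lb F^z)_{\alpha\beta}.
\]
A positive function $W\in C^2(B_{R/\ep};\R^m)$ is an \emph{$(s,\eta)$-weight} if it satisfies \eqref{W1} and
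\begin{equation}\label{W2}
(\M_\lb W)_\alpha\ge(s\pi_\alpha-\eta)W_\alpha\quad\text{for every }\alpha.
\end{equation}
By Lemma~\ref{u0}, $u^0$ is a $(1,0)$-weight. We write $[u]:=\max_\alpha u_\alpha/W_\alpha$.

\begin{prop}\label{decay}
For each $s\in(0,1]$ there are $\ell_0$, as large as Proposition~\ref{rare} requires, and $\eta\in(0,1)$ with the following property. Let $\mu\in[\lb,\lb+\eta]$, let $W$ be an $(s,\eta)$-weight, and suppose that $y\in\Gamma_k$, with $k\le k(\ep)$, is not $\mu$-bad. Let $u\ge0$ be continuous on $\ol B(y,\ell_k)$, vanish outside $U_\ep$, and satisfy $\M_\mu u\le0$ in $B(y,\ell_k)$. Then
\begin{equation}\label{dec}
\max_{\ol B(y,\ell_k/2)}[u]\le\exp(-\ell_k^{0.99})\max_{\ol B(y,\ell_k)}[u].
\end{equation}
\end{prop}

\begin{proof}
We argue by induction on $k$. The constants below do not depend on $s$, $\eta$ or $\ell_0$.

\emph{Step 1. The initial scale.} Put $f_\alpha=s\pi_\alpha W_\alpha$. By \eqref{W1} and \eqref{W2}, $(\M_\mu+C_1\eta)W\ge f$. Apply Lemma~\ref{spread} to this operator in $B(y,2\ell_0)$, obtaining $v$ and $\widetilde W$. The ball $B(y,\ell_0)$ contains a site with $\xi_z\ge\kappa$, so Lemma~\ref{prop} gives $v\ge se^{-C\ell_0}W$ in this ball. Choosing $\eta$ small in terms of $s$ and $\ell_0$, we obtain
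\[
\M_\mu\widetilde W\ge\tfrac12(f+v)-C_1\eta W>\tfrac12f\quad\text{in }B(y,\ell_0).
\]
Let $M(t)$ be the maximum of $\max_\alpha u_\alpha/\widetilde W_\alpha$ over $\ol B(y,t)$. By \eqref{touch}, it is attained on $\partial B(y,t)$.

Suppose that $j$ is filled. In $B(y,t_{j+1})$, the function $M(t_{j+1})\widetilde W-u$ is a nonnegative supersolution with right side $\frac12M(t_{j+1})f$. Each point of $\partial B(y,t_j)$ is within $r_0$ of a site with $\xi_z\ge\kappa$. Lemma~\ref{prop} and \eqref{W1} therefore give
\[
M(t_j)\le(1-se^{-Cr_0})M(t_{j+1}).
\]
At least $n_0/2$ indices are filled, and $W/2\le\widetilde W\le W$. Hence \eqref{dec} holds with the factor $2\exp(-\frac12sn_0e^{-Cr_0})$. Since $n_0e^{-Cr_0}=\ell_0^{1-o(1)}$, this is at most $\exp(-\ell_0^{0.99})$ once $\ell_0$ is large in terms of $s$.

\emph{Step 2. Decay away from the bad children.} Assume the result at the scale $\ell=\ell_k$. Let $L=\ell_{k+1}$, suppose that $y\in\Gamma_{k+1}$ is not $\mu$-bad, and write $B=B(y,L)$ and $V=V_{k+1}(y)$. We may assume that $\max_{\ol B}[u]=1$. If $y$ has a bad child $y^\flat$, put $B^\flat=\ol B(y^\flat,4\ell)$; otherwise put $B^\flat=\emptyset$. All bad children are within $3\ell$ of $y^\flat$.

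Let $u'$ be any function satisfying the hypotheses of the proposition in $B$, with $u'\le u$. By the induction hypothesis,
\[
[u'](y')\le\exp(-\ell^{0.99})\max_{\ol B(y',2\ell)}[u']\qquad\text{for }y'\in\ol B(y,L-2\ell)\setminus B^\flat.
\]
Iterate this $\lfloor L/(20\ell)\rfloor$ times, stopping early if we reach $B^\flat$. We find that, for $y'\in\ol B(y,0.8L)$,
\begin{equation}\label{iter}
[u'](y')\le\max\Big\{\tau,\ \max_{B^\flat\cap\ol B(y',L/10)}[u']\Big\},\qquad\tau:=\exp(-c\ell^{1.01}).
\end{equation}
We have $L^{0.99}=\ell^{1.0098}$, so $e^{C\ell}\tau\le\exp(-L^{0.99})$ if $\ell_0$ is large. Taking $u'=u$, we are done if $B^\flat$ misses $\ol B(y,0.6L)$. Otherwise $B^+:=B(y^\flat,5\ell)$ has its closure in $B(y,0.8L)$, and it remains to prove that
\begin{equation}\label{goal}
\max_{B^\flat}[u]\le e^{C\ell}\tau.
\end{equation}
Multiplying $u$ and $W$ by a common constant, we may assume that $e^{-C\ell}\le W\le e^{C\ell}$ in $B^+$.

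\emph{Step 3. A strict supersolution.} Since $y$ is not bad, $\Lambda(V,\mu)>\exp(-L^{5/6})\ge e^{-\ell}$. By (G1) there is $y^*\in\Vin$ with $|y^*-y^\flat|\le C$. Let $\phi$ be the principal eigenfunction of $\M_\mu$ in $V$ with $\phi_1(y^*)=1$, and put $E=e^{-K\langle\cdot-y^*\rangle}$. Lemma~\ref{carl} gives $\phi\ge cE$ in $\Vin$ and $\phi\le e^{C\ell}$ in $B^+\cap V$. By \eqref{bar}, if $c'>0$ is small, then $\Phi:=\phi+c'e^{-\ell}gE$ satisfies $\M_\mu\Phi\ge c'e^{-\ell}E$ in $V$. Thus $\Phi$ is a supersolution in $V$, it is positive on $\ol V$, and
\begin{equation}\label{Phi}
\Phi\le e^{C\ell}\quad\text{and}\quad\M_\mu\Phi\ge e^{-C\ell}\qquad\text{in }B^+\cap V.
\end{equation}

\emph{Step 4. The proof of \eqref{goal}.} Let $t$ be the maximum of $\max_\alpha u_\alpha/\Phi_\alpha$ over $B^\flat\cap\ol V$. We may assume that $t>0$. The function $u':=(u-t\Phi)_+$, extended by zero outside $\ol V$, is a subsolution in $B$ which vanishes on $B^\flat$. By \eqref{iter},
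\[
u\le t\Phi+\tau W\quad\text{on }\ol{B^+}\cap\ol V.
\]
Take a cutoff function $0\le\zeta\le1$, with bounded first and second derivatives, such that $\zeta=0$ on $B^\flat$ and $\zeta=1$ on $\partial B^+$. By \eqref{W1} and \eqref{W2},
\[
\M_\mu(u-\tau\zeta W)\le C\tau W\le e^{C\ell}\tau\quad\text{in }B^+.
\]
The function $\max_\alpha(u-\tau\zeta W)_\alpha/\Phi_\alpha$ equals $t$ somewhere in $B^\flat\cap V$. It is at most $t$ on $\partial B^+\cap\ol V$ and nonpositive on $\partial U_\ep$. Hence it has a local maximum, of value at least $t$, in $B^+\cap V$. Now \eqref{touch} and \eqref{Phi} give $te^{-C\ell}\le e^{C\ell}\tau$. Since $u\le t\Phi$ on $B^\flat\cap\ol V$, another use of \eqref{Phi} yields \eqref{goal}.
\end{proof}

\section{Concentration at a single point}\label{limit}

For each $s\in\{\frac12,\frac13,\dots\}$, fix $\ell_0$ and $\eta=\eta_s$ as in Proposition~\ref{decay}, and let $\mathcal E_s(\ep)$ be the corresponding event from Proposition~\ref{rare}. Let $\varphi(y)=\varphi^\ep(\ep y)$, extended by zero to $\R^d$, and write $k=k(\ep)$.

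Suppose that $\mathcal E_s(\ep)$ occurs and that $\lambda_\ep\le\lb+\eta_s$. We have $\Lambda(V_k(y),\lambda_\ep)\ge\Lambda(U_\ep,\lambda_\ep)=0$, so every $\lambda_\ep$-bad point of $\Gamma_k$ is $\lambda_\ep$-singular. There is at least one such point, since otherwise \eqref{dec}, with $W=u^0$, would prevent $[\varphi]$ from attaining its maximum. Choose one and call it $y_{\ep,s}$. All the others are within $3\ell_k$ of it. Proposition~\ref{decay} then shows that, for \emph{every} $(s,\eta_s)$-weight,
\begin{equation}\label{nomax}
[\varphi](y)\le\tfrac12\max_{\ol B(y,2\ell_k)}[\varphi]\qquad\text{if }y\in U_\ep\text{ and }|y-y_{\ep,s}|>4\ell_k.
\end{equation}
We pass to the limit in this inequality.

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $\omega$ for which Proposition~\ref{hom} and Lemma~\ref{u0} hold. Call a sequence $\ep\to0$ \emph{good} if, for each $s$, we have $\omega\in\mathcal E_s(\ep)$ for all but finitely many of its terms. We show that, along every good sequence, \eqref{main} holds and
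\begin{equation}\label{center}
|X_\ep-\ep y_{\ep,s}|\to0\quad\text{for each }s.
\end{equation}
It suffices to find a subsequence along which this is true.

\emph{Step 1. Compactness.} By Lemma~\ref{carl} with $V=U_\ep$,
\[
\psi^\ep_\alpha(x)\ge\psi^\ep_\beta(x')-K|x-x'|-C\ep\qquad\text{if }x,x'\in U\text{ and }\dist(x',\partial U)\ge\delta_0\ep.
\]
Along a subsequence, all the $\psi^\ep_\alpha$ therefore converge locally uniformly in $U$ to one Lipschitz function $\psi$, with $\psi(x_0)=0$. Extending $\psi$ to $\ol U$ by continuity, we also have
\begin{equation}\label{lsc}
\liminf\psi^\ep_\alpha(x_\ep)\ge\psi(x)\qquad\text{whenever }U\ni x_\ep\to x\in\ol U.
\end{equation}
We may assume as well that $-\ep\log u^0_\alpha(\cdot/\ep)$ converges locally uniformly to a Lipschitz function $\psi^0$, and that $\ep y_{\ep,s}\to X^s\in\ol U$ for each $s$. By Lemma~\ref{grad}, $D\psi$ and $D\psi^0$ belong to $\Theta$ a.e.\ in $U$.

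Suppose that $W^\ep$ is an $(s,\eta_s)$-weight for small $\ep$, and that $-\ep\log W^\ep_\alpha(\cdot/\ep)\to w$ uniformly on $\ol U$. Apply \eqref{nomax} at a maximum point of $[\varphi]$, first over $U_\ep$ and then over a ball, and use \eqref{lsc}. We obtain two minimum principles.
\begin{enumerate}
\item[(M1)] The minimum of $\psi-w$ over $\ol U$ is attained at $X^s$.
\item[(M2)] If $x\in\ol U$ and $0<\rho<|x-X^s|$, then the minimum of $\psi-w$ over $\ol U\cap\ol B(x,\rho)$ is attained on $\partial B(x,\rho)$.
\end{enumerate}

\emph{Step 2. The interior of $\Theta$.} If $|q|\le\gamma_s:=c\eta_s$, then $u^0e^{-q\cdot y}$ is an $(s,\eta_s)$-weight. Applying (M1) for all such $q$, we get
\begin{equation}\label{strict}
(\psi-\psi^0)(x)\ge(\psi-\psi^0)(X^s)+\gamma_s|x-X^s|\qquad\text{for }x\in\ol U.
\end{equation}
In particular $X:=X^s$ does not depend on $s$.

If $\Theta$ had empty interior, it would lie in a hyperplane, with unit normal $e$, say. Then $\psi-\psi^0$ would be constant along every segment in $U$ parallel to $e$. For small $t$, one of the two segments $[X,X\pm te]$ lies in $U$ after a translation by $O(t^2)$. So \eqref{strict} would give $\gamma_st\le Ct^2$, which is false for small $t$. Since $\Theta$ is deterministic and good sequences exist almost surely (see Step 5), $\Theta$ has an interior point $p_0$. Thus, for some $\gamma>0$,
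\begin{equation}\label{hlow}
h(x)\ge p_0\cdot x+\gamma|x|.
\end{equation}

\emph{Step 3. A dynamic programming inequality.} Fix $s$ and put $\widehat\psi:=(\psi-s\psi^0)/(1-s)$. Let $x\in\ol U$, $0<\rho<|x-X|$ and $S=\ol U\cap\partial B(x,\rho)$. We claim that
\begin{equation}\label{dpp}
\widehat\psi(x)\ge\min_{x'\in S}\big(\widehat\psi(x')+h(x-x')\big).
\end{equation}
Let $\{x_j\}$ be a finite $\delta$-net of $S$. Choose $p_j\in\Theta$ with $p_j\cdot(x-x_j)=h(x-x_j)$, and define
\[
\widehat w(x'):=\min_j\big(\widehat\psi(x_j)+p_j\cdot(x'-x_j)\big),\qquad
\widehat W^\ep:=\sum_j\exp\Big(\frac{p_j\cdot x_j-\widehat\psi(x_j)}\ep\Big)w^{p_j,\ep}.
\]
By Proposition~\ref{hom}(ii), $-\ep\log\widehat W^\ep_\alpha(\cdot/\ep)\to\widehat w$, and $\M_\lb\widehat W^\ep\ge-o(1)\widehat W^\ep$ in $B_{R/\ep}$. By \eqref{conc},
\[
W^\ep_\alpha:=(\widehat W^\ep_\alpha)^{1-s}(u^0_\alpha)^s
\]
is an $(s,\eta_s)$-weight for small $\ep$. Its limit is $w=(1-s)\widehat w+s\psi^0$, and $\psi-w=(1-s)(\widehat\psi-\widehat w)$. Since $\widehat\psi-\widehat w\ge-C\delta$ on $S$, (M2) gives
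\[
\widehat\psi(x)\ge\widehat w(x)-C\delta=\min_j\big(\widehat\psi(x_j)+h(x-x_j)\big)-C\delta.
\]
Letting $\delta\to0$ proves \eqref{dpp}.

\emph{Step 4. Identification of $\psi$.} Fix $x\in\ol U$ and a small $\rho>0$. Starting from $x^0=x$, use \eqref{dpp} to choose points $x^{i+1}\in\ol U$ with
\[
|x^{i+1}-x^i|=\rho\qquad\text{and}\qquad\widehat\psi(x^i)\ge\widehat\psi(x^{i+1})+h(x^i-x^{i+1}),
\]
for as long as $|x^i-X|>\rho$. By \eqref{hlow}, the bounded function $x'\mapsto\widehat\psi(x')-p_0\cdot x'$ drops by at least $\gamma\rho$ at each step. So the construction stops after at most $C/\rho$ steps, at a point within $\rho$ of $X$.

Each segment $[x^{i+1},x^i]$ lies in $U$ after a translation by $O(\rho^2)$, and therefore
\[
\dU(x^{i+1},x^i)\le h(x^i-x^{i+1})+C\rho^2.
\]
Summing over $i$ and using the triangle inequality, we get $\widehat\psi(x)\ge\widehat\psi(X)+\dU(X,x)-C\rho$. Send $\rho\to0$ and then $s\to0$ to obtain $\psi(x)-\psi(X)\ge\dU(X,x)$. The opposite inequality holds because $D\psi\in\Theta$ a.e. Hence
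\[
\psi=\dU(X,\cdot)-\dU(X,x_0).
\]
By \eqref{hlow}, $X$ is the only minimizer of $\psi(x)-p_0\cdot x$ on $\ol U$. In view of \eqref{lsc}, this implies that $X_\ep\to X$. We have proved \eqref{main} and \eqref{center} along good sequences.

\emph{Step 5. The mode of convergence.} By Proposition~\ref{rare} and the Borel--Cantelli lemma, a deterministic sequence with $\sum\ep_j^{d/10}<\infty$ is almost surely good. Every sequence tending to zero has such a subsequence, so \eqref{main} and \eqref{center} hold in probability. By Proposition~\ref{rare} and Fubini's theorem, the set $N_s$ of small $\ep$ with $\omega\notin\mathcal E_s(\ep)$ almost surely has finite measure for $d\ep/\ep$. Choose $\ep_s(\omega)>0$ so that $N_s\cap(0,\ep_s)$ has measure at most $2^{-1/s}$, and let $N(\omega)$ be the union of these sets. Every sequence which tends to zero outside $N(\omega)$ is good.
\end{proof}

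To find the law of $X_\ep$, we show that it lies next to the cell with the smallest eigenvalue.

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $s=\frac12$ and $k=k(\ep)$. Let $Z_\ep$ be a minimizer of $y\mapsto\lambda(V_k(y))$ over $\Gamma_k$, and let $\mu$ be the minimum. Then $\mu\ge\lambda_\ep$, and $\mu\to\lb$ in probability by stationarity and Proposition~\ref{hom}(i). So, with probability tending to one, $\mathcal E_s(\ep)$ occurs and $\mu\le\lb+\eta_s$.

On this event every minimizer $y$ is $\mu$-singular, because $\Lambda(V_k(y),\mu)=0$. The point $y_{\ep,s}$ is also $\mu$-singular, because it is $\lambda_\ep$-bad and $\lambda_\ep\le\mu\le\lambda(V_k(y_{\ep,s}))$. Hence all minimizers are within $3\ell_k$ of $y_{\ep,s}$. By \eqref{center}, $X_\ep-\ep Z_\ep\to0$ in probability.

Let $\square_0$ be any open cube of small side $\rho$. Choose translates $\square_1,\dots,\square_n\subset\subset U$, at positive distance from each other and from $\square_0$, such that $n\rho^d\ge|U|-o(1)$ as $\rho\to0$, uniformly in the position of $\square_0$. Moving them by $O(\ep\ell_k)$, we may assume that the translation vectors belong to $\ep a_k\Z^d$. For small $\ep$, the variables
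\[
T_i:=\min\{\lambda(B(y,\ell_k)):\ y\in a_k\Z^d,\ \ep y\in\square_i\}\qquad(i=0,\dots,n)
\]
are conditionally i.i.d. If the event above occurs and $\ep Z_\ep\in\square_0$, then $T_0\le\mu<T_i$ for all $i\ge1$. Therefore
\[
\limsup_{\ep\to0}\Prob[\ep Z_\ep\in\square_0]\le\frac1{n+1}.
\]
It follows that every limit point of the law of $X_\ep$ is at most $|U|^{-1}$ times Lebesgue measure. Being a probability measure on $\ol U$, it is the uniform law. The last assertion follows from \eqref{main} and the continuity of $\dU$.
\end{proof}

\section{An ergodic medium in which the profile is not a cone}\label{example}

The medium in Theorem~\ref{T3} has arbitrarily large clearings. They are sparse enough to leave a flat spot, and they are arranged so that the medium looks periodic along a sequence of scales.

\begin{proof}[Proof of Theorem~\ref{T3}]
We choose below a sequence of integers $L_j$ such that $L_j$ divides $L_{j+1}$ and $\sum_j(2j+4)/L_j\le\frac12$. Let $\Omega$ be the inverse limit of the tori $\R^d/L_j\Z^d$, with Haar measure. Translations act ergodically on $\Omega$, since they have dense orbits. For $\omega=(\vartheta_j)_j$, the \emph{holes of generation $j$} are the cubes of $\vartheta_j+L_j\Z^d+[-j,j]^d$. Let $c(y,\omega)$ be the minimum of $1$ and the distance from $y$ to the union of all holes. Since $c\ge0$, and $c$ vanishes on arbitrarily large cubes, $\lb=0$.

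Define $c^{(j)}$ in the same way, using only the first $j$ generations. This medium is periodic, so its set $\Theta$ is a point \cite{C}, and this point is the origin because the operator is symmetric. Having chosen $L_1,\dots,L_j$, use Proposition~\ref{hom}(iii) to choose $\ep_j<1/j$ such that, for the medium $c^{(j)}$ and with probability at least $1-1/j$,
\[
|\psi^{\ep_j}|\le1/j\quad\text{on }\{x\in U:\dist(x,\partial U)\ge1/j\}.
\]
Then take $L_{j+1}$ so large that, with probability at least $1-2^{-j}$, no hole of generation $j+1$ comes within distance $1$ of $U_{\ep_1}\cup\dots\cup U_{\ep_j}$. With probability at least $1-2^{1-j}$ we have $c=c^{(j)}$ in $U_{\ep_j}$. Hence $\psi^{\ep_j}\to0$ locally uniformly in probability for the medium $c$.

It remains to exhibit the flat spot. Let $N_i\subseteq\R$ be the projection of $\{c<1\}$ onto the $i$th axis. Let $\chi_i$ be the indicator function of $\{\dist(\cdot,N_i)>1\}$, mollified by a kernel supported in $[-1,1]$. Then $0\le\chi_i\le1$, $|\chi_i'|\le C$, and $\chi_i=\chi_i'=0$ on $N_i$. Moreover $\chi_i$ is stationary and ergodic, with a mean $\ol\chi\ge\frac12$ which does not depend on $i$. For $p\in\R^d$, the function
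\[
u(y):=\exp\Big(-\sum_{i=1}^dp_i\int_0^{y_i}\chi_i\Big)\qquad\text{satisfies}\qquad\frac{-\Delta u+cu}u=c+\sum_{i=1}^d\big(p_i\chi_i'-p_i^2\chi_i^2\big)(y_i).
\]
The sum vanishes where $c<1$, and it is at least $-1$ everywhere if $|p|$ is small. Thus $u$ is a supersolution at the level $\lb=0$. By the ergodic theorem, $-\ep\log u(x/\ep)\to\ol\chi\,p\cdot x$ locally uniformly. Lemma~\ref{grad} gives $\ol\chi\,p\in\Theta$ for all small $p$, so $0$ is an interior point of $\Theta$.

Consequently $\dU(X,x)\ge\gamma|x-X|$ for some $\gamma>0$. The functions $\dU(X,\cdot)-\dU(X,x_0)$, for $X\in\ol U$, therefore form a compact family which does not contain $0$. So \eqref{main} cannot hold along $\ep_j$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGKW} M. Aizenman, F. Germinet, A. Klein and S. Warzel, On Bernoulli decompositions for random variables, concentration bounds, and spectral localization, \emph{Probab. Theory Related Fields} 143 (2009).

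\bibitem{AS} S. N. Armstrong and P. E. Souganidis, Concentration phenomena for neutronic multigroup diffusion in random environments, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 419--439. Numbering as in arXiv:1202.1246.

\bibitem{AT} S. N. Armstrong and H. V. Tran, Stochastic homogenization of viscous Hamilton--Jacobi equations and applications, \emph{Anal. PDE} 7 (2014).

\bibitem{BMS} I. Birindelli, E. Mitidieri and G. Sweers, Existence of the principal eigenvalue for cooperative elliptic systems in a general domain, \emph{Differential Equations} 35 (1999).

\bibitem{BK} M. Biskup and W. K\"onig, Eigenvalue order statistics for random Schr\"odinger operators with doubly-exponential tails, \emph{Comm. Math. Phys.} 341 (2016).

\bibitem{BoK} J. Bourgain and C. E. Kenig, On localization in the continuous Anderson--Bernoulli model in higher dimension, \emph{Invent. Math.} 161 (2005).

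\bibitem{BS} J. Busca and B. Sirakov, Harnack type estimates for nonlinear elliptic systems and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004).

\bibitem{C} Y. Capdeboscq, Homogenization of a neutronic critical diffusion problem with drift, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002).

\bibitem{Ch} S. Chatterjee, A general method for lower bounds on fluctuations of random variables, \emph{Ann. Probab.} 47 (2019).

\bibitem{DX} J. Ding and C. Xu, Localization for random walks among random obstacles in a single Euclidean ball, \emph{Comm. Math. Phys.} 375 (2020).

\bibitem{DK} H. von Dreifus and A. Klein, A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989).

\bibitem{E} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989).

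\bibitem{F} B. J. Fehrman, Stochastic homogenization of monotone systems of viscous Hamilton--Jacobi equations with convex nonlinearities, \emph{SIAM J. Math. Anal.} 45 (2013).

\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983).

\bibitem{GK} F. Germinet and F. Klopp, Enhanced Wegner and Minami estimates and eigenvalue statistics of random Anderson models at spectral edges, \emph{Ann. Henri Poincar\'e} 14 (2013).

\bibitem{L} S. Liu, Singular analysis of the principal eigenvalue for cooperative elliptic systems with drifts, arXiv:2609.32693.

\bibitem{S1} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.

\bibitem{S2} A.-S. Sznitman, On the spectral gap in the Kac--Luttinger model and Bose--Einstein condensation, arXiv:2203.08123.

\end{thebibliography}

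\end{document}
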